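\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{stmaryrd}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\n}[1]{\llbracket #1\rrbracket}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
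\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\mm}{\mathfrak{m}}

\begin{document}
\title[A short proof of the ionic Euler--Poisson limit]
{A short proof of the global Euler--Poisson limit of the ionic
Vlasov--Poisson--Boltzmann system for all cutoff potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ionic Vlasov--Poisson--Boltzmann system describes collisional ions moving
among thermalized electrons. We give a short proof of the theorem of Ye, Zhou
and Wu that the remainder of its Hilbert expansion around a smooth global
irrotational Euler--Poisson flow stays bounded up to time $\e^{-1/2}$, for all
$-3<\gamma\le1$. One energy inequality and one $L^2$--$L^\infty$ inequality,
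each applied to the remainder and to its derivatives, cover hard and soft
potentials together. We also determine the time growth of the Hilbert
coefficients, correcting a bound used in the original argument.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setting and Main Result}
Ions that collide with one another in a background of thermalized electrons have
a distribution $F^\e(t,x,v)$, $x,v\in\R^3$, which obeys the \emph{ionic
Vlasov--Poisson--Boltzmann system}
\begin{equation}\label{vpb}
D_{\phi^\e}F^\e=\frac1\e Q(F^\e,F^\e),\qquad
\Delta\phi^\e=e^{\phi^\e}-\int F^\e\dd v,\qquad
D_\phi:=\partial_t+v\cdot\nabla_x-\nabla_x\phi\cdot\nabla_v .
\end{equation}
Potentials are always taken to be bounded. The collision operator is
\[
Q(F,G)=\iint_{\R^3\times\mathbb S^2}|v-v_*|^\gamma b_0(\alpha)
\{F(v')G(v_*')-F(v)G(v_*)\}\dd v_*\dd\omega,\qquad -3<\gamma\le1,
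\]
where $v'=v-[(v-v_*)\cdot\omega]\omega$, $v_*'=v+v_*-v'$, and $\alpha$ is the
angle between $v-v_*$ and $\omega$. We assume $0\le b_0\le C|\cos\alpha|$, with
the usual nondegeneracy expressed by the coercivity inequality \eqref{gap}. The
limit $\e\to0$ is the ionic Euler--Poisson system
\begin{equation}\label{ep}
\partial_t\rho_0+\nabla\cdot(\rho_0u_0)=0,\quad
\rho_0(\partial_t+u_0\cdot\nabla)u_0+\nabla(K\rho_0^{5/3})+\rho_0\nabla\phi_0=0,\quad
\Delta\phi_0=e^{\phi_0}-\rho_0 .
\end{equation}

Given a solution of \eqref{ep}, put $\theta_0=K\rho_0^{2/3}$ and
$F_0=\mu=\rho_0(2\pi\theta_0)^{-3/2}e^{-|v-u_0|^2/2\theta_0}$. The Hilbert
coefficients $F_n,\phi_n$ are those for which $\sum\e^nF_n$ and $\sum\e^n\phi_n$
solve \eqref{vpb} as formal power series. They are determined by the initial
moments $\int(1,v,|v|^2)F_n(0)\dd v$, $n\ge1$, which we prescribe in
$H^\infty=\bigcap_sH^s$. The remainder of a solution of \eqref{vpb} is defined by
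\begin{equation}\label{exp}
F^\e=\sum_{n=0}^{2k-1}\e^nF_n+\e^kF_R^\e,\qquad
\phi^\e=\sum_{n=0}^{2k-1}\e^n\phi_n+\e^k\phi_R^\e .
\end{equation}

Fix $n_0,\vartheta,\sigma>0$ and set
\[
\theta_M=Kn_0^{2/3},\quad \cM=(2\pi\theta_M)^{-3/2}e^{-|v|^2/2\theta_M},\quad
w=e^{\vartheta[1+(1+t)^{-\sigma}]|v|^2},\quad \gamma_-=\max\{-\gamma,0\}.
\]
With $f=F/\sqrt\mu$ and $\|\cdot\|$ the $L^2$ norm, the norm introduced by Ye,
Zhou and Wu \cite{YZW} is
\begin{equation}\label{X}
\begin{split}
\cX[F,\phi](t)={}&\|f\|+\sqrt\e\,\|\nabla_{x,v}f\|
+\sqrt\e\,\|\jv^{2+2\gamma_-}f\|+\e^{5/4}\|\jv^{\gamma_-}\nabla_xf\|\\
&+\|\phi\|_{H^1}+\e^2\big\|wF/\sqrt{\cM}\big\|_{W^{1,\infty}_{x,v}} .
\end{split}
\end{equation}
We use only the following properties of the flow.
\begin{itemize}
\item[(H1)] $\inf\rho_0>0$, $\nabla\times u_0=0$, and there is $p\in(1,2)$ such
that, for every $s$,
\[
\sup_{t\ge0}\big\{\|(\rho_0-n_0,u_0)\|_{H^s}
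+(1+t)^p\|(\rho_0-n_0,u_0)\|_{W^{s,\infty}}\big\}<\infty .
\]
\item[(H2)] $\displaystyle\sup_{t,x}\frac1{4\theta_0}<\frac1{4\theta_M}+\vartheta$
\ and \ $\displaystyle\frac1{4\theta_M}+2\vartheta<\inf_{t,x}\frac1{2\theta_0}$.
\end{itemize}

\begin{theorem}[\bf Hard and soft potentials $-3<\gamma\le1$]\label{main}
Assume {\rm(H1)} and {\rm(H2)}, and let $k\ge4$. There are $c_0,C>0$,
independent of $\e$, with the following property. If
\begin{equation}\label{small}
\e^{k-3}\big(1+\cX[F_R^\e,\phi_R^\e](0)\big)\le c_0,
\end{equation}
then the solution \eqref{exp} of \eqref{vpb} exists on $[0,\e^{-1/2}]$ and
\begin{equation}\label{bound}
\sup_{0\le t\le\e^{-1/2}}\cX[F_R^\e,\phi_R^\e](t)
\le C\big(1+\cX[F_R^\e,\phi_R^\e](0)\big).
\end{equation}
\end{theorem}

\begin{remark}
Estimate \eqref{bound} is \cite[Theorem 1.1]{YZW} for $\gamma<0$ and
\cite[Theorem 1.2]{YZW} for $\gamma\ge0$. The norms, the time interval and the
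range of $k$ are the same, and every $\sigma>0$ is allowed here.

The input of those theorems is the Guo--Pausader flow \cite{GP} with
irrotational data of size $\delta_0\ll1$ in
$H^{2s_1+1}\cap W^{s_1+12/5,10/9}$, $s_1\ge5$. It satisfies
\begin{equation}\label{GPbound}
\big\||\nabla|^{-1}(\rho_0-n_0,u_0)\big\|_{H^{2s_1+1}}
+(1+t)^{16/15}\|(\rho_0-n_0,u_0)\|_{W^{s_1,10}}\lesssim\delta_0 .
\end{equation}
The paper \cite{GP} is written for the isothermal pressure. Like
\cite{LW26,YZW}, we take the corresponding solution of \eqref{ep} as given. For
smooth data, \eqref{GPbound} implies (H1), with no smallness of the higher
derivatives (Remark~\ref{persist}). Condition (H2) holds if
$\vartheta<1/(8\theta_M)$ and $\delta_0$ is small.
\end{remark}

\begin{remark}
Two conditions left implicit in \cite{YZW} are explicit here. First, the fluid
data are smooth. Each order of the expansion consumes two derivatives, so
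$F_{2k-1}$ is defined as a function only if the regularity is large in terms of
$k$. Our proof also uses only finitely many derivatives. Second, \eqref{small}
is the condition under which the a priori assumption \cite[(2.2)]{YZW} closes.
For bounded initial remainders it says only that $\e$ is small.
\end{remark}

\begin{remark}\label{rate}
Lemma A.2 of \cite{YZW} asserts that the moments of $F_n$ are $O((1+t)^{n-1})$
in $H^s$. This fails for $n=1$, because the viscous forcing does not decay in
$L^2$: the $L^2$ norm of $F_1$ grows like $t$ (Remark~\ref{sharp}). We prove the
rates $(1+t)^n$ in $L^2_x$ and $(1+t)^{n-1}$ in $L^\infty_x$, and they suffice
for \eqref{bound}. The resulting convergence rates for $t\le\e^{-1/2}$ are
\[
\|F^\e-\mu\|_{\infty}\lesssim\e,\qquad
\|F^\e-\mu\|+\|\phi^\e-\phi_0\|_{H^1}\lesssim\e(1+t).
\]
The factor $1+t$, absent from \cite[Remark 1.3]{YZW}, cannot be removed.
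\end{remark}

\subsection{Difficulties and Simplifications}

\subsubsection{\bf Derivatives near a local Maxwellian}
Differentiating the equation for $F_R^\e/\sqrt\mu$ produces singular commutators
with the linearized operator, and these have macroscopic components. We
differentiate the remainder itself and keep $\mu$ in the inner product. Every
singular commutator is then a collision term, so it is orthogonal to the
collision invariants. No comparison of local and global linearized operators is
needed.

\subsubsection{\bf Large velocities}
The weighted and unweighted norms in \eqref{X} are merged into weights
$1+\kappa\jv^\ell$ with $\kappa\le\e$. Such a weight costs only $O(\kappa^2)$ in
the coercivity inequality. The five energy estimates of \cite{YZW} thus become
three applications of Lemma~\ref{energy}. In $L^\infty$ we use only that the
collision kernels form a relatively compact subset of $L^1$. This removes the
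pointwise kernel bounds, the cutoff of the soft singularity, the stretched
exponential decay and the iteration of the estimate in time.

\subsubsection{\bf Secular growth of the coefficients}
Energy estimates alone give $F_n=O(t^{2n-1})$, which is useless at
$t=\e^{-1/2}$. We identify the leading fluid part of the $n$th coefficient as
$t^n\Lambda^nU_0/n!$, where $U_0$ is the Euler--Poisson perturbation and
$\Lambda$ is the operator of sound attenuation. This term inherits the decay of
$U_0$. The error is driven by a quadratic term whose symbol vanishes at the
resonances. This step has no counterpart in \cite{YZW}, and it uses no
dispersive estimate other than (H1).

\subsection{Related literature}
Truncated Hilbert expansions go back to Caflisch \cite{Caf}. Guo, Jang and Jiang
\cite{GJJ} controlled the cubic velocity growth by Guo's $L^2$--$L^\infty$
method \cite{Guo10}, whose double use of Duhamel's formula originates with Vidav
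\cite{Vid}. Guo and Jang \cite{GJ} treated the electron system with hard spheres
on long time intervals. We use their scheme, including the multiplier
$\theta_0/\mu$ that produces the field energy. Li and Wang extended it to soft
potentials \cite{LW23} and to ions with hard spheres \cite{LW26}. All three
results stop at times $\e^{-m}$ with $m<1/2$. Weights like $w$ are due to Duan,
Yang and Zhao \cite{DYZ}, and energies with a factor $\sqrt\e$ per derivative
appear in Lei, Liu, Xiao and Zhao \cite{LLXZ}.

The closest work is \cite{YZW}, which contains the only earlier argument for
Theorem~\ref{main} that we know of. Besides the statement, we take from it two
ideas: bounding derivatives in $L^\infty$ by the $H^1$ energy, and applying
$\nabla_v$ only to the microscopic part. None of its lemmas is used.

Appendix~\ref{appA} uses the decomposition of Liu, Yang and Yu \cite{LYY}. The
operator $\Lambda$ is the analogue of the effective viscosity in Hoff and
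Zumbrun \cite{HZ}. Lemma~\ref{null} is a normal form estimate in the sense of
Shatah \cite{Sha}. Its phase bound is that of \cite{GP}, but bilinear multiplier
theorems are avoided by an elementary version of Bourgain's modulation argument
\cite{Bou}. For the interplay of small viscosity and dispersion in the
Navier--Stokes--Poisson system, see Rousset and Sun \cite{RS}.

\medskip
\noindent\textbf{Notation.}\;
Constants in $\lesssim$, $\sim$ and $O(\cdot)$, and those called $c,C$, do not
depend on $\e$ or $t$. We put
\[
\nu=\jv^\gamma,\qquad \cQ(F,G)=Q(F,G)+Q(G,F),\qquad
\Pi G=\int(1,v,|v|^2)G\dd v .
\]
Let $\PP G$ be the element of $\operatorname{span}\{1,v,|v|^2\}\mu$ with the
same moments as $G$, and let $G^\perp=G-\PP G$. Thus $\Pi\cQ=0$ and
$\cQ(\mu,\PP G)=0$. For a weight $m(v)$, omitted when $m=1$, let
\[
(F,G)_m=\iint m\,\frac{\theta_0}{\mu}\,FG\dd x\dd v,\qquad \n{G}_m^2=(G,G)_m .
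\]
We have $\n{\PP G}_m\lesssim\n G$ for every polynomially bounded $m$. For
$t\le\e^{-1/2}$, the function
\[
\beta=(1+t)^{-p}+\sqrt\e\qquad\text{satisfies}\qquad
\beta\lesssim(1+t)^{-1},\qquad \int_0^{\e^{-1/2}}\beta\dd t\lesssim1 .
\]
Up to a constant factor, $w/\sqrt{\cM}$ equals $W=e^{a(t)|v|^2}$, where
$a(t)=\frac1{4\theta_M}+\vartheta[1+(1+t)^{-\sigma}]$. By (H2),
\begin{equation}\label{W}
W^{-1}\lesssim e^{-c|v|^2}\sqrt\mu,\qquad W\mu\lesssim e^{-c|v|^2}.
\end{equation}
A function $B$ is called \emph{admissible} if $|B|\lesssim e^{-c|v|^2}\sqrt\mu$.

\medskip
\noindent\textbf{Organization.}\;
Section~\ref{sec2} sets up the remainder equation. Sections~\ref{sec3}
and~\ref{sec4} contain the $H^1_{x,v}$ and $W^{1,\infty}_{x,v}$ estimates, which
are combined in Section~\ref{sec5}. Appendix~\ref{appA} treats the coefficients,
and Appendix~\ref{appB} the collision operator.

\section{Lemmas for All Cutoff Potentials}\label{sec2}

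We may and do assume $\sigma\le1/4$. Indeed, passing from $1/4$ to a larger
$\sigma$ leaves $w(0)$ unchanged and multiplies $w(t)$ by $e^{-b|v|^2}$ with
$0\le b\le\vartheta$. This multiplication is uniformly bounded on
$W^{1,\infty}$. In Sections~\ref{sec2}--\ref{sec5}, $t\le\e^{-1/2}$, and $\e$ is
small by \eqref{small}.

Fix $a_*$ with $a(0)<a_*<\inf1/(2\theta_0)$. Let $\cG$ be the space of smooth
functions of $v$ with the seminorms $\|e^{a|v|^2}\nabla_v^jG\|_\infty$, $a<a_*$,
$j\ge0$. A bound on a $\cG$-valued function is understood to hold for each
seminorm. We write $Y\in\cS^n$ if $Y(t,x)$ and each of its derivatives in $(t,x)$
are $O((1+t)^n)$ in $L^2_x$ and $O((1+t)^{n-1})$ in $L^\infty_x$. The following
result is proved in Appendix~\ref{appA}.

\begin{proposition}\label{coef}
For every $n\ge1$, the function $\phi_n$ and the $\cG$-valued function $F_n$
belong to $\cS^n$.
\end{proposition}

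We first add three more terms to the expansion, so that the source becomes
harmless.

\begin{lemma}\label{approx}
There are $\bar F,\bar\phi,S$ such that
\[
D_{\bar\phi}\bar F=\e^{-1}Q(\bar F,\bar F)-\e^kS,\qquad
\Delta\bar\phi=e^{\bar\phi}-\int\bar F\dd v,
\]
and the following bounds hold, also for all derivatives in $(t,x)$:
\begin{gather}
(\bar F-\mu,\ \bar\phi-\phi_0)=O(\e)\ \text{in }L^\infty_x
\ \text{ and }\ O(\sqrt\e)\ \text{in }L^2_x,\label{app1}\\
S=O(\sqrt\e),\qquad
(\bar F,\bar\phi)-\sum_{n<2k}\e^n(F_n,\phi_n)=O(\e^k)
\qquad\text{in }L^2_x\cap L^\infty_x.\label{app2}
\end{gather}
\end{lemma}

\begin{proof}
Let $\bar\phi=\sum_{n\le2k+2}\e^n\phi_n$ and
$\bar F=\sum_{n\le2k+2}\e^nF_n+\varrho\cM$, where $\varrho(t,x)$ is chosen so
that the Poisson equation holds. Then $\varrho$ is $e^{\bar\phi}$ minus its
Taylor polynomial of degree $2k+2$ in $\e$. By Proposition~\ref{coef}, for
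$n\ge1$ the pair $\e^n(F_n,\phi_n)$ is $O(\e^{n/2})$ in $L^2_x$ and
$O(\e^{(n+1)/2})$ in $L^\infty_x$. Hence $\varrho=O(\e^{k+3/2})$, and
\eqref{app1} and the second bound in \eqref{app2} follow. The terms that do not
cancel in the kinetic equation are
\[
\e^{2k+2}(\partial_t+v\cdot\nabla_x)F_{2k+2},\quad
\e^{i+j}\nabla\phi_i\cdot\nabla_vF_j\ \ (i+j\ge2k+2),\quad
\e^{i+j-1}Q(F_i,F_j)\ \ (i+j\ge2k+3),
\]
and terms of size $\varrho/\e$. Each is $O(\e^{k+1/2})$.
\end{proof}

Write $F^\e=\bar F+\e^kR$, $\phi^\e=\bar\phi+\e^k\psi$ and $D=D_{\phi^\e}$. By
\eqref{app2} and \eqref{W},
\begin{equation}\label{same}
\big|\cX[R,\psi]-\cX[F_R^\e,\phi_R^\e]\big|\lesssim1,
\end{equation}
so it suffices to estimate $(R,\psi)$. This pair solves
\begin{equation}\label{Req}
DR=\e^{-1}\cQ(\mu,R)+\cQ(B,R)+J_0,\qquad (\cc-\Delta)\psi=\int R\dd v,
\end{equation}
where
\[
B=\frac{\bar F-\mu}\e+\frac{\e^{k-1}}2R,\qquad
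J_0=\nabla\psi\cdot\nabla_v\bar F+S,\qquad
\cc=\int_0^1e^{(1-\tau)\bar\phi+\tau\phi^\e}\dd\tau .
\]
Until Section~\ref{sec5} we work on $[0,T]$, $T\le\e^{-1/2}$, under the a priori
assumption
\begin{equation}\label{pri}
\sup_{[0,T]}\cX[R,\psi]\le\e^{3-k}.
\end{equation}
Put $h=WR$ and $H=\sup_{[0,T]}\|h\|_{W^{1,\infty}}$. Then $\e^kH\lesssim\e$, so
$\|WB\|_{W^{1,\infty}}\lesssim1$. By \eqref{W}, the functions $B$,
$\nabla_{x,v}B$, $\mu$, $\nabla_v\mu$ and $\beta^{-1}\nabla_x\mu$ are admissible.

\begin{lemma}\label{field}
We have $\cc\sim1$ and
\[
\|\psi\|_{H^2}\lesssim\n R,\quad \|\psi\|_{W^{2,\infty}}\lesssim H,\quad
\|\nabla\phi^\e\|_{H^1}\lesssim1,\quad
\|\nabla\phi^\e\|_{W^{1,\infty}}+\|\partial_t\cc\|_\infty\lesssim\beta .
\]
\end{lemma}

\begin{proof}
By the maximum principle, $e^{\phi^\e}$ lies between the infimum and the supremum
of $\int F^\e\dd v=\rho_0+O(\e)$. Hence $\cc\sim1$. For any coefficient
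$\cc\sim1$, the operator $(\cc-\Delta)^{-1}$ is bounded on $L^2$ by positivity
and on $L^\infty$ by the maximum principle. Comparison with $(1-\Delta)^{-1}$
shows that it maps $L^2$ to $H^2$ and $L^\infty$ to $W^{1,\infty}$.

Applied to \eqref{Req}, this gives the $H^2$ bound and
$\|\psi\|_{W^{1,\infty}}\lesssim H$. In particular $\nabla\cc$ is bounded, and
the differentiated equation gives the $W^{2,\infty}$ bound. In the same way
$\nabla_{t,x}\phi_0$ inherits the bounds in (H1). The bounds on $\nabla\phi^\e$
now follow from \eqref{app1} and \eqref{pri}. Finally,
$(e^{\phi^\e}-\Delta)\partial_t\phi^\e=-\int v\cdot\nabla_xF^\e\dd v=O(\beta)$
in $L^\infty$. Thus $\partial_t\phi^\e$, like $\partial_t\bar\phi$, is
$O(\beta)$, and so is $\partial_t\cc$.
\end{proof}

Let $\nu_\mu=\iint|v-v_*|^\gamma b_0\,\mu(v_*)\dd v_*\dd\omega$, so that
$\nu_\mu\sim\nu$ and $|\nabla_{x,v}\nu_\mu|\lesssim\nu$. The damping rate in the
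equation for $h$ is
\[
\lambda=\e^{-1}\nu_\mu-D\ln W=\e^{-1}\nu_\mu+|a'||v|^2+2a\,v\cdot\nabla\phi^\e .
\]

\begin{lemma}\label{damp}
We have $\nu\lesssim\e\lambda$, \ $1\lesssim\e^{1/40}\lambda$ \ and \
$|\nabla_{x,v}\lambda|\lesssim\lambda$.
\end{lemma}

\begin{proof}
Let $\lambda_0=\e^{-1}\nu+|a'||v|^2$. Since $\gamma>-3$ and $\sigma\le1/4$, we
have $\lambda_0\gtrsim\e^{-1}\jv^{-3}+(1+t)^{-5/4}\jv^2$. The geometric means of
these two terms with exponents $(\frac15,\frac45)$ and $(\frac25,\frac35)$ give
\[
\lambda_0\gtrsim\e^{-1/5}(1+t)^{-1}\jv\gtrsim\e^{-1/5}\beta\jv,\qquad
\lambda_0\gtrsim\e^{-2/5}(1+t)^{-3/4}\gtrsim\e^{-1/40}.
\]
By Lemma~\ref{field}, the first bound implies $\lambda\sim\lambda_0$. Also
$|\nabla_{x,v}\lambda|\lesssim\e^{-1}\nu+|a'||v|+\beta\jv\lesssim\lambda_0$.
\end{proof}

\section{\texorpdfstring{Weighted $H^1_{x,v}$}{Weighted H1} Estimates for the
Remainder}\label{sec3}

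Let $\mathsf T=\{\jv\ge\e^{-1/12}\}$. By \eqref{W}, for each fixed $\ell$,
\begin{equation}\label{tail}
\|z\|_{L^2_x}\lesssim1,\quad|G|\lesssim H\jv W^{-1}\qquad\Longrightarrow\qquad
\n{z\,G\,\mathbf 1_{\mathsf T}}_{\jv^\ell}\lesssim\e^3H .
\end{equation}
The pointwise hypothesis holds for $R$, $\nabla_{x,v}R$ and $\nabla_v(R^\perp)$.

\begin{lemma}\label{energy}
Let $m=1+\kappa\jv^\ell$, with $\ell\ge0$ fixed and $0\le\kappa\le\e$. Suppose
that $|G|\lesssim H\jv W^{-1}$ and $DG=\e^{-1}\cQ(\mu,G)+\cQ(B,G)+J$. Then
\[
\ddt\n G_m^2+\frac c\e\n{G^\perp}_{m\nu}^2
\le C\beta\n G^2+C\e^5H^2+2(J,G)_m .
\]
\end{lemma}

\begin{proof}
Since $D$ is divergence free,
\[
\ddt\n G_m^2=2(DG,G)_m+\big(G\,D\ln(m\theta_0/\mu),G\big)_m .
\]
By Lemma~\ref{L2coll}, the two collision terms contribute at most
\[
-\frac c\e\n{G^\perp}_{m\nu}^2+C\e\n G^2
+C\big(\n{G^\perp}_{m\nu}+\n G\big)\big(\n{G^\perp}_{m\nu}+\e\n G\big)
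\le-\frac c{2\e}\n{G^\perp}_{m\nu}^2+C\e\n G^2 .
\]
Next, $|D\ln(m\theta_0/\mu)|\lesssim z\jv^3$ with
$z=|\nabla_{t,x}(\rho_0,u_0)|+|\nabla\phi^\e|$. Here $\|z\|_\infty\lesssim\beta$
and $\|z\|\lesssim1$. Outside $\mathsf T$ we have $\jv^3\le\e^{-1/2}\nu$, and we
split $G=\PP G+G^\perp$. On $\mathsf T$ we use \eqref{tail}. The last term of
the identity is therefore at most a constant times
\[
\beta\n G^2+\e^{-1/2}\n{G^\perp}_{m\nu}^2+\e^3H\n G .
\]
The middle term is absorbed, and $\e^3H\n G\le\e^5H^2+\e\n G^2$.
\end{proof}

Take $m_0=1+\e\jv^{4+4\gamma_-}$ and $m_1=1+\e^{3/2}\jv^{2\gamma_-}\le m_0$, and
define
\[
\cE=\n R_{m_0}^2+\int\big(\cc\psi^2+|\nabla\psi|^2\big)\dd x
+\e\n{\nabla_xR}_{m_1}^2+\e\n{\nabla_v(R^\perp)}^2 .
\]
We have $\n{\nabla_v\PP R}\lesssim\n R$. The terms in which a derivative falls
on $\mu^{-1/2}$ are controlled by $\n R_{m_0}$, because
$|\nabla_{x,v}\ln\mu|\lesssim\jv^2$. Hence
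\begin{equation}\label{equiv}
\cX[R,\psi]\sim\cE^{1/2}+\e^2\|h\|_{W^{1,\infty}} .
\end{equation}

\begin{proposition}\label{H1est}
Under \eqref{pri}, $\ \cE'\lesssim\Theta:=\beta(1+\cE)+\e^5H^2$.
\end{proposition}

\begin{proof}
\textbf{Step 1. Estimate of $R$.}\;
Apply Lemma~\ref{energy} with $G=R$, $m=m_0$ and $J=J_0$. We use
$\theta_0\nabla_v\mu=-(v-u_0)\mu$, Lemma~\ref{approx} and $|u_0|\lesssim\beta$ to
get
\[
(J_0,R)_{m_0}=-\iint v\cdot\nabla\psi\,R\dd x\dd v+O(\Theta).
\]
Integrating \eqref{Req} in $v$ gives
$\nabla\cdot\int vR\dd v=-\partial_t[(\cc-\Delta)\psi]+\int S\dd v$. Therefore
\[
-\iint v\cdot\nabla\psi\,R\dd x\dd v
=-\frac12\ddt\int\big(\cc\psi^2+|\nabla\psi|^2\big)\dd x
-\frac12\int\partial_t\cc\,\psi^2\dd x+\iint\psi S\dd x\dd v .
\]
The last two terms are $O(\Theta)$, and we obtain
\begin{equation}\label{e0}
\ddt\Big\{\n R_{m_0}^2+\int\big(\cc\psi^2+|\nabla\psi|^2\big)\dd x\Big\}
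+\frac c\e\n{R^\perp}_{m_0\nu}^2\lesssim\Theta .
\end{equation}

\noindent\textbf{Step 2. Estimate of $\nabla_xR$.}\;
The function $G=\partial_{x_i}R$ solves the equation of Lemma~\ref{energy} with
\[
J=\e^{-1}\cQ\big(\partial_{x_i}(\mu+\e B),R\big)
+\nabla\partial_{x_i}\phi^\e\cdot\nabla_vR+\partial_{x_i}J_0 .
\]
For the first term use \eqref{tri}, since
$\beta^{-1}\partial_{x_i}(\mu+\e B)$ is admissible. For the second use $m_1\le2$
outside $\mathsf T$ and \eqref{tail} on $\mathsf T$. For the third use
$\|\psi\|_{H^2}\lesssim\n R$. This gives
\[
\e|(J,G)_{m_1}|\lesssim\beta\n R_{m_1\nu}\big(\n{G^\perp}_{m_1\nu}+\e\n G\big)
+\e\big(\beta\n{\nabla_vR}+\e^3H+\n R+1\big)\n G .
\]
The second product is $O(\Theta)$, and
$\n R_{m_1\nu}\lesssim\n R+\n{R^\perp}_{m_0\nu}$. By Young's inequality,
\begin{equation}\label{e1}
\e\ddt\n{\nabla_xR}_{m_1}^2+c\,\n{(\nabla_xR)^\perp}_{m_1\nu}^2
\lesssim\Theta+\n{R^\perp}_{m_0\nu}^2 .
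\end{equation}

\noindent\textbf{Step 3. Estimate of $\nabla_v(R^\perp)$.}\;
Let $G=\partial_{v_i}(R^\perp)$ and $P=\partial_{v_i}\PP R$. Integration by parts
gives $\Pi G=0$, so $G=G^\perp$. By translation invariance, $\partial_{v_i}$
obeys the Leibniz rule on $\cQ$. Since $\cQ(\mu,R)=\cQ(\mu,R^\perp)$, the
function $G$ solves the equation of Lemma~\ref{energy} with
\[
J=\e^{-1}\cQ(\partial_{v_i}\mu,R^\perp)+\cQ(\partial_{v_i}B,R)+\cQ(B,P)
+\partial_{v_i}J_0-DP-\partial_{x_i}R .
\]
The conservation laws $\Pi DR=\Pi J_0$ give
$\|\nabla_{t,x}\Pi R\|\lesssim1+\n R+\n{\nabla_xR}$. The same bound holds for
$\n{DP}_{1/\nu}$, because $P$ is $\mu$ times a polynomial in $v$ whose
coefficients are linear in $\Pi R$ and smooth in $(\rho_0,u_0)$. With
\eqref{tri} we find
\[
\e|(J,G)|\lesssim\n G_\nu\Big\{\n{R^\perp}_\nu
+\e\big(1+\n R+\n{\nabla_xR}\big)+\e\n{(\nabla_xR)^\perp}_{1/\nu}\Big\}.
\]
Now $1/\nu\le\e^{-3/2}m_1\nu$. Lemma~\ref{energy} with $m=1$ and Young's
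inequality yield
\begin{equation}\label{e2}
\e\ddt\n{\nabla_v(R^\perp)}^2
\lesssim\Theta+\n{R^\perp}_\nu^2+\sqrt\e\,\n{(\nabla_xR)^\perp}_{m_1\nu}^2 .
\end{equation}
Add \eqref{e0}, \eqref{e1} and \eqref{e2}. For small $\e$, the dissipation terms
on the right are absorbed by those on the left.
\end{proof}

\section{\texorpdfstring{$W^{1,\infty}_{x,v}$}{Pointwise} Estimates for the
Remainder}\label{sec4}

Let $\Gamma(h_1,h_2)=W\cQ(h_1/W,h_2/W)$ and $\cK g=\Gamma(W\mu,g)+\nu_\mu g$.
Then \eqref{Req} reads
\begin{equation}\label{heq}
(D+\lambda-\e^{-1}\cK)h=\Gamma(WB,h)+WJ_0 .
\end{equation}
In this section $\|\cdot\|_\infty$ is the norm of $L^\infty([0,T]\times\R^6)$.

\begin{lemma}\label{Linf}
There is $N$, independent of $\e$, with the following property. If $g$ is
bounded, $|g(0)|\le A$ and $|(D+\lambda-\e^{-1}\cK)g|\le A\lambda$, then
\[
\|g\|_\infty\lesssim A+\e^{-3/2}\sup_{[0,T]}\|g\mathbf 1_{|v|\le N}\| .
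\]
\end{lemma}

\begin{proof}
Let $I_N(t,x)=\int_{|v|\le N}|g|\dd v$. By Lemma~\ref{kernel}, for every
$\eta>0$ there is $N=N(\eta)$ with $|\cK g|\le\nu(\eta\|g\|_\infty+NI_N)$. Let
$(X,V)(\tau)$ be the characteristic of $D$ through $(t,x,v)$. Along it,
$\int_0^te^{-\int_\tau^t\lambda}\lambda\dd\tau\le1$. Since
$\nu\lesssim\e\lambda$, Duhamel's formula gives
\begin{equation}\label{duh}
|g(t,x,v)|\le A+C\eta\|g\|_\infty
+N\int_0^te^{-\int_\tau^t\lambda}\,\frac{\nu(V(\tau))}\e\,I_N(\tau,X(\tau))\dd\tau .
\end{equation}
First choose $\eta$ with $C\eta=1/2$, and call the corresponding radius $N_1$.
Then $\|g\|_\infty\lesssim A+\sup I_{N_1}$.

To bound $I_{N_1}$, integrate \eqref{duh} over $|v|\le N_1$, now with $\eta$
arbitrary. Since $\int_0^T\|\nabla\phi^\e\|_{L^\infty_x}\dd t\lesssim1$, these
characteristics have bounded velocity. So $\nu\sim1$ and $\lambda\ge c/\e$ along
them, and
\[
\|g\|_\infty\lesssim A+\eta\|g\|_\infty
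+N\sup_{t,x}\int_0^t\frac{e^{-c(t-\tau)/\e}}\e
\int_{|v|\le N_1}I_N(\tau,X(\tau))\dd v\dd\tau ,
\]
with a constant independent of $\eta$. Fix $\eta$, and with it $N$, so that the
second term is absorbed. The times with $t-\tau\notin[\delta\e,\e/\delta]$
contribute at most $C(\delta+e^{-c/\delta})\|g\|_\infty$, which is absorbed for a
small fixed $\delta$.

At the remaining times $t-\tau$ is small. As $\nabla^2\phi^\e$ is bounded,
$|X(\tau;v)-X(\tau;\tilde v)|\ge\frac12(t-\tau)|v-\tilde v|$. The
Cauchy--Schwarz inequality and the change of variables $v\mapsto X(\tau)$ bound
the inner integral by
$C(\delta\e)^{-3/2}\|I_N(\tau)\|\lesssim\e^{-3/2}\|g(\tau)\mathbf 1_{|v|\le N}\|$.
\end{proof}

\begin{proposition}\label{W1est}
Under \eqref{pri},
$\ \e^2H\lesssim\e^2\big(1+\|h(0)\|_{W^{1,\infty}}\big)+\sup_{[0,T]}\cE^{1/2}$.
\end{proposition}

\begin{proof}
By \eqref{Gam} and Lemmas~\ref{field} and~\ref{damp}, the right side of
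\eqref{heq} and its first derivatives in $(x,v)$ are bounded by
\[
C(\nu H+H+1)\lesssim\lambda(\e^{1/40}H+1).
\]
Let $\partial$ be one such derivative. The same results give
\[
|[\partial,D]h|\lesssim H\lesssim\lambda\e^{1/40}H,\qquad
|(\partial\lambda)h|+\e^{-1}|[\partial,\cK]h|\lesssim\lambda\|h\|_\infty .
\]
Apply Lemma~\ref{Linf} to $h$ and then to $\partial h$, and insert the first
estimate into the second. On $|v|\le N$, the $L^2$ norms of $h$ and $\partial h$
are $O(\e^{-1/2}\cE^{1/2})$. Hence
\[
H\lesssim\|h(0)\|_{W^{1,\infty}}+1+\e^{1/40}H+\e^{-2}\sup_{[0,T]}\cE^{1/2},
\]
and the third term is absorbed.
\end{proof}

\section{Proof of the Main Result}\label{sec5}

\begin{proof}[\bf Proof of Theorem~\ref{main}]
Write $\cX=\cX[R,\psi]$. Under \eqref{pri}, Proposition~\ref{H1est} and
Gr\"onwall's inequality give
\[
\sup_{[0,T]}\cE^{1/2}\lesssim1+\cE(0)^{1/2}+\e^{1/4}\cdot\e^2H .
\]
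Combining this with Proposition~\ref{W1est} and \eqref{equiv}, we obtain for
small $\e$
\begin{equation}\label{closed}
\sup_{[0,T]}\cX\le C_1(1+\cX(0)).
\end{equation}

It remains to remove \eqref{pri}, for which we use the routine local theory at
fixed $\e$. Iterate \eqref{Req}, keeping $DR+\e^{-1}\nu_\mu R$ on the left and
computing the field and all other terms from the previous iterate. In the
equations for $h$, for $\partial h$ and for differences of iterates, every
coefficient other than the damping $|a'||v|^2$ grows at most like $\jv$. For any
$\eta>0$ we have $\jv\le\eta|a'||v|^2+C_{\eta,\e}$. So on a short interval the
iterates $h$ are bounded in $W^{1,\infty}$ and contract in $L^\infty$. In the
weighted $L^2$ norms, \eqref{Tf} shows that $\e^{-1}\nu_\mu$ absorbs the other
collision terms up to bounded ones, and \eqref{tail} handles the velocity growth.
Thus these norms stay bounded too, and with the extra weight $\nu$ they are
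square integrable in time. This also justifies the energy identities of
Section~\ref{sec3}.

The outcome is a constant $C_2\ge1$, independent of $\e$, and a time $\tau_\e>0$
with the following property. If $C_2(1+\cX(t_0))\le\e^{3-k}$, the solution
extends uniquely up to $\min\{t_0+\tau_\e,\e^{-1/2}\}$, with
$\cX\le C_2(1+\cX(t_0))$ on the added interval. By \eqref{small} and
\eqref{same}, for small $c_0$ we have
\[
C_2\big(1+C_1(1+\cX(0))\big)\le\e^{3-k}.
\]
Hence each extension preserves \eqref{pri}, and \eqref{closed} permits the next
one. After finitely many steps we reach $T=\e^{-1/2}$. Now \eqref{closed} and
\eqref{same} give \eqref{bound}.
\end{proof}

\appendix

\section{Time Growth of the Hilbert Coefficients}\label{appA}

For $U=(r,u,\varsigma)$, let $M[U]$ be the Maxwellian with density
$\rho=n_0(1+r)$, velocity $u$ and temperature $\theta=K\rho^{2/3}e^\varsigma$.
Let $\phi[U]$ be the bounded solution of $\Delta\phi=e^\phi-\rho$. A field
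$(r,u,0)$ with $\nabla\times u=0$ is called \emph{acoustic}. Thus $\mu=M[U_0]$
with $U_0=(r_0,u_0,0)$ acoustic.

Since $U\mapsto\Pi M[U]$ is a diffeomorphism onto its image, the formal series
$\sum\e^nF_n$ can be written uniquely as $M[U]+\e G$, with $U=\sum\e^nU_n$,
$G=\sum\e^nG_n$ and $\Pi G=0$. The data $U_n(0)$ lie in $H^\infty$. With
$\phi=\phi[U]$, system \eqref{vpb} becomes
\begin{align}
\cQ(M[U],G)&=D_\phi M[U]+\e D_\phi G-\e Q(G,G),\label{micro}\\
\partial_tU&=\cN(U)+\e\cJ(U)\nabla_x\cdot\Pi(vG),\label{macro}
\end{align}
where $\cJ(U)=-(\Pi M'[U])^{-1}$ and
\[
\cN(U)=-\big(\nabla\cdot((1+r)u),\ \ u\cdot\nabla u+\rho^{-1}\nabla(\rho\theta)
+\nabla\phi[U],\ \ u\cdot\nabla\varsigma\big).
\]
Equation \eqref{macro} says that the right side of \eqref{micro} has zero
moments. At order $n$, it determines $U_n$. Then \eqref{micro} determines $G_n$,
by Lemma~\ref{inverse}.

Put $\cH=n_0(n_0-\Delta)^{-1}$ and $q=(\frac53\theta_M+\cH)^{1/2}$. The function
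$\varphi=\phi[U]-\ln n_0$ satisfies $\varphi=\cH(r-e^\varphi+1+\varphi)$. Hence
$\cA=\cN'(0)$ is given by
\[
\cA(r,u,\varsigma)=-\big(\nabla\cdot u,\ \nabla(q^2r+\theta_M\varsigma),\ 0\big).
\]
On acoustic fields the second component of $\cN$ is
$-\nabla(\frac12|u|^2+\frac52\theta+\phi)$. There $\cB=\frac12\cN''(0)$ is the
symmetric bilinear form with
\begin{equation}\label{Bform}
\cB(U,U)=-\Big(\nabla\cdot(ru),\ \nabla\big[\tfrac12|u|^2-\tfrac5{18}\theta_Mr^2
-\tfrac12\cH\big((\cH r)^2\big)\big],\ 0\Big).
\end{equation}
On acoustic fields $e^{t\cA}$ preserves $\|qr\|_{H^s}^2+\|u\|_{H^s}^2$. Its
symbol is a combination, with bounded coefficients, of $e^{\pm it\Omega(|\xi|)}$,
where $\Omega(y)=yq(y)$ and $q(y)^2=\frac53\theta_M+n_0/(n_0+y^2)$.

We write $Y=\cO(b)$ if $\|Y(t)\|_{H^s_x}\lesssim(1+t)^b$ for every $s$. The
derivatives of $\cN,\phi,M,\cJ$ at $\tau U_0$, $0\le\tau\le1$, are built from
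products, derivatives and $(e^{\phi[\tau U_0]}-\Delta)^{-1}$. The last operator is
bounded on every $H^s$ and $W^{s,\infty}$, as in Lemma~\ref{field}. Estimating
all factors but one in $L^\infty$, and using Taylor's formula in $\tau$, we
obtain two counting rules for these derivatives.
\begin{itemize}
\item[(C1)] A $j$-linear term with arguments in $\cS^{n_1},\dots,\cS^{n_j}$
belongs to $\cS^{n}$, where $n=\sum n_i-(j-1)$.
\item[(C2)] Moving its base point from $U_0$ to $0$ changes it by $\cO(n-p)$.
After subtraction of the first Taylor term, the change is $\cO(n-2p)$.
\end{itemize}
By (H1) and \eqref{ep}, $U_0$ and $\nabla\phi_0$ belong to $\cS^0$.

\begin{lemma}\label{lin}
The system $\partial_tZ=\cN'(U_0)Z+Y$ is well posed in every $H^s$, and
\[
\|Z(t)\|_{H^s}\lesssim\|Z(0)\|_{H^s}+\int_0^t\|Y\|_{H^s}\dd\tau .
\]
\end{lemma}

\begin{proof}
Write $Z=(r,u,\varsigma)$, $\pi=\frac53r/(1+r_0)+\varsigma$ and
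$d_t=\partial_t+u_0\cdot\nabla$. By the resolvent identity,
$\phi'[U_0]Z=n_0(e^{\phi_0}-\Delta)^{-1}r$ differs from $\cH r$ by
$O((1+t)^{-p}\|r\|_{H^s})$ in $H^{s+2}$. So, up to errors that are
$O((1+t)^{-p}\|Z\|_{H^s}+\|Y\|_{H^s})$ in $H^s$,
\[
d_t\pi+\tfrac53\nabla\cdot u=0,\qquad d_tu+\theta_0\nabla\pi+\nabla\cH r=0,\qquad
d_t\varsigma=0,\qquad\partial_t\cH r+\cH\nabla\cdot u=0 .
\]
The first three equations are a bounded perturbation of a symmetrizable
hyperbolic system, which gives well-posedness. Consider
\[
E=\sum_{|j|\le s}\int\Big\{\tfrac35\theta_0|\partial^j\pi|^2+|\partial^ju|^2
+|\partial^j\varsigma|^2+\partial^jr\,\cH\partial^jr\Big\}\dd x\sim\|Z\|_{H^s}^2 .
\]
In $E'$ the two terms containing $\cH$ cancel. After integration by parts, every
other term coming from the displayed equations contains a derivative of $U_0$.
Thus $E'\lesssim(1+t)^{-p}E+\|Y\|_{H^s}E^{1/2}$, and Gr\"onwall's inequality
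applies.
\end{proof}

\begin{remark}\label{persist}
For $s=0$ this proof uses only the decay of $\|U_0\|_{W^{1,\infty}}$. Suppose
\eqref{GPbound} holds and $U_0(0)\in H^\infty$. By Moser's inequalities, each
$\partial^jU_0$ with $|j|\le s$ solves the linearized system with
$\|Y\|\lesssim\|U_0\|_{W^{2,\infty}}\|U_0\|_{H^s}$. Gr\"onwall's inequality
bounds every $H^s$ norm of $U_0$ uniformly in time. Interpolation with the
$L^\infty$ decay gives (H1) for any $p\in(1,16/15)$.
\end{remark}

For a function $\mm(\eta,\zeta)$ of the two input frequencies, let $\cB_\mm$ be
the bilinear operator whose symbol is that of \eqref{Bform} multiplied by $\mm$.
Its values are acoustic.

\begin{lemma}\label{null}
Let $\mm$ be smooth, with all derivatives of polynomial growth, and let
$\mm(0,\zeta)=\mm(\eta,0)=0$. Then, for $n\ge1$,
\[
\int_0^t\tau^ne^{(t-\tau)\cA}\cB_\mm(U_0,U_0)(\tau)\dd\tau=\cO(n-1).
\]
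\end{lemma}

\begin{proof}
Fix $s$ and $p'\in(1,p)$. It suffices to prove
\begin{equation}\label{dyad}
\Big\|\int_{t_1}^{t_2}e^{-t\cA}\cB_\mm(U_0,U_0)\dd t\Big\|_{H^s}\lesssim T^{-p'}
\qquad\text{for }2\le T\le t_1\le t_2\le2T .
\end{equation}
Indeed, $I(t)=\int_t^\infty e^{-\tau\cA}\cB_\mm(U_0,U_0)\dd\tau$ is then
$\cO(-p')$. The integral in the lemma equals
$e^{t\cA}\{-t^nI(t)+n\int_0^t\tau^{n-1}I\dd\tau\}$, which is $\cO(n-1)$.

\smallskip
\noindent\textbf{Step 1. Frequency localization.}\;
By Taylor's formula and \eqref{Bform}, the symbol of $\cB_\mm$ is a sum of terms
$\eta_i\zeta_j(\eta+\zeta)_l$ times smooth functions with polynomially bounded
derivatives. Let $L=T^\delta$, with $\delta>0$ to be chosen. Below, the exponent
in $L^C$ does not depend on $\delta$.

The part of the integrand where one of $|\eta|,|\zeta|,|\eta+\zeta|$ exceeds $L$
is $O(T^{-3})$ in $H^s$, because $U_0$ is bounded in all Sobolev spaces. So is
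the part where one of them is below $T^{-3}$, by the form of the symbol. There
remain $O(\log^3T)$ Littlewood--Paley pieces $\mathsf b(Y_1,Y_2)$, where
$Y_i=P_{l_i}U_0$, $l_1,l_2,l_3\lesssim L$, and $\mathsf b=P_{l_3}\cB_\mm$. Cut
off to frequencies $\lesssim L$, the smooth factors of the symbol are Fourier
transforms of $L^1$ functions of norm $O(L^C)$. For inputs at frequencies
$l_1,l_2$, the inequalities of H\"older and Bernstein therefore give
\begin{equation}\label{bil}
\|\mathsf b(Y_1,Y_2)\|_{H^s}\lesssim L^Cl_1l_2l_3
\min\big\{\|Y_1\|\|Y_2\|_\infty,\ \|Y_1\|_\infty\|Y_2\|,\
l_3^{3/2}\|Y_1\|\|Y_2\|\big\}.
\end{equation}

The function $\Omega$ is increasing and $-q'(y)\gtrsim y\langle y\rangle^{-4}$.
If $y_1,y_2,y_3\lesssim L$ are the sides of a triangle, in any order, then
\[
\Omega(y_1)+\Omega(y_2)-\Omega(y_3)
\ge\sum_{i=1,2}y_i\big(q(y_i)-q(y_1+y_2)\big)\gtrsim L^{-4}y_1y_2y_3 .
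\]
Put $\tau_0=L^5/(l_1l_2l_3)$. On the support of our piece, every phase
$\Phi=\pm\Omega(|\eta|)\pm\Omega(|\zeta|)\pm\Omega(|\eta+\zeta|)$ thus satisfies
$\tau_0|\Phi|\gtrsim L$.

\smallskip
\noindent\textbf{Step 2. Time localization.}\;
Take a partition of unity $\chi_j(t)=\chi(t/\tau_0-j)$, $j\in\mathbb Z$, with
$0\le\chi\in C_c^\infty(-1,1)$. Keep those $\chi_j$ that are supported in
$[t_1,t_2]$. What is left of $[t_1,t_2]$ has measure at most $4\tau_0$, and by
\eqref{bil} and (H1) it contributes $O(L^CT^{-p})$.

On the support of a retained $\chi_j$, write $Y_i=Y_i^\circ+E_i$, where
$Y_i^\circ=e^{(t-j\tau_0)\cA}Y_i(j\tau_0)$ is a free wave. The nonlinearity
$\cN(U_0)-\cA U_0$ consists of first derivatives of functions that are
$O(T^{-p})$ in $L^2$. Hence $\|E_i\|\lesssim\tau_0l_iT^{-p}$. Now
\[
\mathsf b(Y_1,Y_2)=\mathsf b(Y_1^\circ,Y_2^\circ)
+\mathsf b(E_1,Y_2)+\mathsf b(Y_1,E_2)-\mathsf b(E_1,E_2).
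\]
By \eqref{bil} and $\|Y_i\|_\infty\lesssim T^{-p}$, the last three terms are
bounded by
\[
L^Cl_1l_2l_3\big\{\tau_0(l_1+l_2)+\tau_0^2l_1l_2l_3^{3/2}\big\}T^{-2p}
\lesssim L^{C}\big(l_1+l_2+l_3^{1/2}\big)T^{-2p},
\]
where $C$ has been enlarged. Their total contribution is $O(L^CT^{1-2p})$, and
$1-2p<-p$.

In the first term, integration in time multiplies the symbol by
$\int\chi_je^{it\Phi}\dd t=O(\tau_0L^{-N})$, for any $N$. By the Cauchy--Schwarz
inequality in frequency, the result is $O(\tau_0L^{C-N})$ in $H^s$. At most
$T/\tau_0$ indices $j$ are retained, so the sum is $O(T^{-p})$ for large $N$.

Altogether the left side of \eqref{dyad} is $O(T^{C\delta-p}\log^3T)$. It remains
to take $\delta$ small.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{coef}]
\textbf{Step 1. Sound attenuation.}\;
Let $\cL_0=\cQ(M[0],\cdot)$, and let $\PP_0$ be the projection $\PP$ formed with
$M[0]$. Define
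\[
\mathcal DY=\cL_0^{-1}(1-\PP_0)\big(v\cdot\nabla_xM'[0]Y\big),\qquad
\cV Y=\cJ(0)\nabla_x\cdot\Pi(v\,\mathcal DY).
\]
The operator $\cV$ is the linearized Navier--Stokes dissipation. It has constant
coefficients, is homogeneous of second order, and commutes with $O(3)$. Its first
component vanishes because $\int v\,\mathcal DY\dd v=0$. So on acoustic fields
$\cV(r,u,0)=(0,d_1\Delta u,d_2\Delta r)$, with constants $d_1,d_2$. Put
\[
d=\tfrac12\big(d_1+d_2\theta_Mq^{-2}\big),\qquad\Lambda=d\Delta,\qquad
\cC(r,u,0)=-\big(0,\ d\nabla r,\ d_2q^{-2}\nabla\cdot u\big).
\]
On acoustic fields, $\cC\cA$ gives $(0,d\Delta u,d_2\Delta r)$ and $\cA\cC$ gives
$(d\Delta r,d_2\theta_Mq^{-2}\Delta u,0)$. Hence
\begin{equation}\label{homol}
\cV=\Lambda+\cC\cA-\cA\cC\qquad\text{on acoustic fields.}
\end{equation}
The operator $q^{-2}$ is a constant plus a multiple of a resolvent of $\Delta$,
so it is bounded on $L^2$ and $L^\infty$. The acoustic fields
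$V_n=t^n\Lambda^nU_0/n!$ therefore satisfy $V_n=\cO(n)$ and
$\|V_n\|_{W^{s,\infty}}\lesssim(1+t)^{n-p}$. We prove by induction that
\begin{equation}\label{ind}
U_n\in\cS^n,\qquad G_n\in\cS^n,\qquad U_n=V_n+\cO(n-1).
\end{equation}
For $n=0$ we know that $U_0=V_0\in\cS^0$.

\smallskip
\noindent\textbf{Step 2. The microscopic part.}\;
Let $n\ge0$, and assume \eqref{ind} for $U_0,\dots,U_n$ and $G_0,\dots,G_{n-1}$.
By (C1), $\nabla\phi_j\in\cS^j$ for $j\le n$, and order $n$ of \eqref{micro} reads
\[
\cQ(\mu,G_n)=M'[U_0](\partial_t+v\cdot\nabla_x)U_n-\nabla\phi_n\cdot\nabla_v\mu
+(\text{terms in }\cS^{n-1}).
\]
The last terms are absent if $n=0$. Lemma~\ref{inverse} gives $G_n\in\cS^n$. Now
move the base point to $0$ by (C2) and apply $1-\PP_0$. This leaves
$\cL_0G_n$ unchanged and annihilates the terms with $\partial_tU_n$ and
$\nabla\phi_n$. We obtain
\begin{equation}\label{Gn}
G_0=\mathcal DU_0+\cO(-p),\qquad G_n=\mathcal DU_n+\cO(n-1)\quad(n\ge1).
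\end{equation}

\noindent\textbf{Step 3. The macroscopic part.}\;
Let $n\ge1$, and assume \eqref{ind} below order $n$. Write $\equiv$ for equality
up to $\cO(n-2)$ if $n\ge2$, and up to $\cO(-p)$ if $n=1$. Such errors include
$\cO(n-1-p)$ and $\cO(n-2p)$. The time integrals of their $H^s$ norms are
$O((1+t)^{n-1})$.

Let $\mathsf L=\partial_t-\cN'(U_0)$. By (C1), order $n$ of \eqref{macro} gives
$\mathsf LU_n\in\cS^{n-1}$. By (C1), (C2) and \eqref{Gn}, only its quadratic and
viscous terms survive modulo $\equiv$:
\[
\mathsf LU_n\equiv\sum_{0<i<n}\cB(U_i,U_{n-i})+\cV U_{n-1}
\equiv\sum_{0<i<n}\cB(V_i,V_{n-i})+\cV V_{n-1}.
\]
The second relation uses \eqref{ind}, with $U_i-V_i$ estimated in $H^s$ and the
other factor in $W^{s,\infty}$. Next,
$(\partial_t-\cA)U_0=\cB(U_0,U_0)+\cO(-2p)$. With (C2) and \eqref{homol}, this
gives
\[
\mathsf LV_n\equiv\Lambda V_{n-1}+\frac{t^n}{n!}\Lambda^n\cB(U_0,U_0)-2\cB(U_0,V_n),
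\qquad
\mathsf L\cC V_{n-1}\equiv(\cV-\Lambda)V_{n-1}.
\]
Subtracting and using the binomial formula, we find
\[
\mathsf L\big(U_n-V_n-\cC V_{n-1}\big)\equiv t^n\cB_\mm(U_0,U_0),\qquad
\mm=\frac{(\Lambda(\eta)+\Lambda(\zeta))^n-\Lambda(\eta+\zeta)^n}{n!}.
\]
The symbol $\Lambda(\xi)$ is smooth and $\Lambda(0)=0$, so Lemma~\ref{null}
applies. The integral $Z$ in that lemma satisfies $Z=\cO(n-1)$, and hence
$\mathsf LZ\equiv(\partial_t-\cA)Z=t^n\cB_\mm(U_0,U_0)$. Therefore
\[
\mathsf L\big(U_n-V_n-\cC V_{n-1}-Z\big)\equiv0,
\]
and Lemma~\ref{lin} gives $U_n=V_n+\cO(n-1)$.

By Sobolev embedding and the bounds on $V_n$, all spatial derivatives of $U_n$
obey the bounds defining $\cS^n$. The time derivatives follow successively from
$\mathsf LU_n\in\cS^{n-1}$. This proves \eqref{ind}. Finally, $F_n-G_{n-1}$ and
$\phi_n$ are the $n$th coefficients of $M[U]$ and $\phi[U]$, and they lie in
$\cS^n$ by (C1).
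\end{proof}

\begin{remark}\label{sharp}
The constants $d_1,d_2$ are positive multiples of the viscosity and the heat
conductivity, so $\|\Lambda U_0\|\sim\|\Delta U_0\|$. Let $U_0\not\equiv0$
satisfy \eqref{GPbound}. Since
$\|(\partial_t-\cA)U_0\|\lesssim(1+t)^{-p}\|U_0\|$, we have
$\|U_0(t)\|\gtrsim1$. The inequality
$\|U_0\|^3\le\||\nabla|^{-1}U_0\|^2\|\Delta U_0\|$ then gives
$\|\Delta U_0\|\gtrsim1$. By \eqref{ind}, $\|U_1(t)\|\sim t$ for large $t$, as
claimed in Remark~\ref{rate}.
\end{remark}

\section{Preliminary Lemmas on the Collision Operator}\label{appB}

We quote one estimate, the classical coercivity of the linearized operator
\cite{Grad,Guo03,Mou}. It holds for $-3<\gamma\le1$, in particular whenever
$b_0>0$ almost everywhere: for every Maxwellian $M$,
\begin{equation}\label{gap}
-\int\cQ(M,G)\,\frac GM\dd v\ge c\int\nu\,\frac{G^2}M\dd v\qquad\text{if }\Pi G=0 .
\end{equation}
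By translation and scaling, $c$ is uniform on compact sets of Maxwellians.

With $z=v_*-v$, the collision rule is $v'=v+(z\cdot\omega)\omega$ and
$v_*'=v+z-(z\cdot\omega)\omega$. For $c>0$,
\begin{equation}\label{basic}
\iint|z|^\gamma e^{-c|v_*|^2}\dd z\dd\omega\sim\nu,\qquad
\iint|z|^\gamma e^{-c|v_*|^2}\big(e^{-c|v|^2}+e^{-c|v'|^2}+e^{-c|v_*'|^2}\big)
\dd z\dd\omega\lesssim\frac\nu\jv .
\end{equation}
To see the second bound, use
$|v_*|^2+|y|^2\ge\frac12|v_*|^2+\frac14|y-v_*|^2$. For $y=v,v',v_*'$, the
distance $|y-v_*|$ equals $|z|$, $|z||\sin\alpha|$, $|z||\cos\alpha|$
respectively. In each case
$\int e^{-c|y-v_*|^2/4}\dd\omega\lesssim\langle z\rangle^{-1}$.

\begin{lemma}\label{kernel}
Let $M$ be a Maxwellian with temperature $\theta$ and collision frequency
$\nu_M$, and let $W=e^{a|v|^2}$ with $0<a<1/(2\theta)$. Put
$\Gamma(h_1,h_2)=W\cQ(h_1/W,h_2/W)$ and $\cK g=\Gamma(WM,g)+\nu_Mg$. Then
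\begin{equation}\label{Gam}
|\Gamma(h_1,h_2)|+\big|\nabla_v\Gamma(h_1,h_2)-\Gamma(\nabla_vh_1,h_2)
-\Gamma(h_1,\nabla_vh_2)\big|\lesssim\nu\|h_1\|_\infty\|h_2\|_\infty .
\end{equation}
The operator $\nu^{-1}\cK$ is compact on $L^\infty_v$, and for every $\eta>0$
there is $N$ such that
\begin{equation}\label{Kg}
|\cK g|\le\nu\Big(\eta\|g\|_\infty+N\int_{|y|\le N}|g(y)|\dd y\Big).
\end{equation}
These bounds are uniform on compact sets of parameters $(a,M)$.
\end{lemma}

\begin{proof}
By conservation of energy,
\[
WQ(h_1/W,h_2/W)=\iint|z|^\gamma b_0\,e^{-a|v+z|^2}
\{h_1(v')h_2(v_*')-h_1(v)h_2(v_*)\}\dd z\dd\omega .
\]
This formula and its derivative in $v$ at fixed $(z,\omega)$ give \eqref{Gam}.
It also gives
\[
\cK g=\iint|z|^\gamma b_0\,e^{-a|v_*|^2}
\{(WM)(v_*')g(v')+(WM)(v')g(v_*')-(WM)(v)g(v_*)\}\dd z\dd\omega .
\]
The three maps sending $(z,\omega)$ to $(z\cdot\omega)\omega$,
$z-(z\cdot\omega)\omega$ and $z$ do not depend on $v$, and they are submersions
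outside a null set. Push-forward under each of them is therefore a contraction
from $L^1(\mathrm dz\dd\omega)$ to $L^1(\R^3)$. The coefficients of $g$ above
depend continuously on $(v,a,M)$ in $L^1(\mathrm dz\dd\omega)$, and translation
by $v$ is continuous on $L^1(\R^3)$. Hence
\[
\nu^{-1}\cK g(v)=\int\mathsf k_v(y)g(y)\dd y,
\]
where $\mathsf k_v\in L^1$ depends continuously on $(v,a,M)$. By \eqref{basic},
$\|\mathsf k_v\|_{L^1}\lesssim\jv^{-1}$.

Compactness of the operator follows from the Arzel\`a--Ascoli theorem. Moreover,
the kernels $\mathsf k_v$ form a relatively compact subset of $L^1$. So for large
$N$, each of them is within $\eta$ in $L^1$ of a function bounded by $N$ and
supported in $|y|\le N$. This is \eqref{Kg}.
\end{proof}

\begin{lemma}\label{L2coll}
Let $B$ be admissible, and let $m=1+\kappa\jv^\ell$ with $\ell\ge0$ fixed and
$\kappa\ge0$ small. Then
\begin{align}
|(\cQ(B,F),G)_m|&\lesssim\n F_{m\nu}\big(\n{G^\perp}_{m\nu}+\kappa\n G\big),
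\label{tri}\\
-(\cQ(\mu,G),G)_m&\ge c\,\n{G^\perp}_{m\nu}^2-C\kappa^2\n G^2 .\label{coer}
\end{align}
\end{lemma}

\begin{proof}
Let $f=F/\sqrt\mu$ and $g=G/\sqrt\mu$. Since
$\mu(v')\mu(v_*')=\mu(v)\mu(v_*)$, we have
$|\cQ(B,F)|/\sqrt\mu\lesssim\nu|f|+\mathcal Tf$, where
\[
\mathcal Tf=\iint|z|^\gamma e^{-c|v_*|^2}\big\{e^{-c|v_*'|^2}|f(v')|
+e^{-c|v'|^2}|f(v_*')|+e^{-c|v|^2}|f(v_*)|\big\}\dd z\dd\omega .
\]
We claim that
\begin{equation}\label{Tf}
\int\jv^\ell\,\mathcal Tf\,|g|\dd v\lesssim
\Big(\int\jv^\ell\nu f^2\dd v\Big)^{1/2}
\Big(\int\jv^{\ell-1}\nu g^2\dd v\Big)^{1/2}.
\end{equation}
Apply the Cauchy--Schwarz inequality in $(v,z,\omega)$ to each of the three
terms. The factor containing $g$ is bounded by \eqref{basic}. In the factor
containing $f$, for the first two terms, drop $e^{-c|v_*|^2}$, use
$\jv\le\langle v'\rangle\langle v_*'\rangle$, and make the measure preserving
change $(v,v_*)\mapsto(v',v_*')$. For the third term, integrate in $v$ first.
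This proves \eqref{Tf}.

Using \eqref{Tf} with the exponents $0$ and $\ell$, we get
$|(\cQ(B,F),G)_m|\lesssim\n F_{m\nu}\n G_{m\nu}$. Apply this to $G^\perp$. Since
$\Pi\cQ=0$, the remaining part is
\begin{equation}\label{Ppart}
|(\cQ(B,F),\PP G)_m|=\kappa\,|(\cQ(B,F),\jv^\ell\PP G)|\lesssim\kappa\n F_\nu\n G .
\end{equation}
This proves \eqref{tri}.

For $B=\mu$ we have more precisely
$|\cQ(\mu,F)/\sqrt\mu+\nu_\mu f|\lesssim\mathcal Tf$. Together with \eqref{Tf}
and $\jv^{\ell-1}\le\eta\jv^\ell+C_\eta$, this gives
\[
-(\cQ(\mu,G^\perp),G^\perp)_{\jv^\ell}\ge
c\,\n{G^\perp}_{\jv^\ell\nu}^2-C\n{G^\perp}_\nu^2 .
\]
Multiply by $\kappa$ and add \eqref{gap}. For small $\kappa$ we get
$-(\cQ(\mu,G^\perp),G^\perp)_m\ge c\,\n{G^\perp}_{m\nu}^2$. Since
$\cQ(\mu,G)=\cQ(\mu,G^\perp)$, estimate \eqref{Ppart} with $F=G^\perp$ and
Young's inequality give \eqref{coer}.
\end{proof}

\begin{lemma}\label{inverse}
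The bilinear map $Q$ is continuous on $\cG$. For $U$ near the closure of
$\{\tau U_0(t,x):0\le\tau\le1\}\subset\R^5$, the operator
$\cL_U=\cQ(M[U],\cdot)$ has a continuous inverse on $\cG\cap\ker\Pi$, which
depends smoothly on $U$.
\end{lemma}

\begin{proof}
The first claim follows from the proof of \eqref{Gam} and the Leibniz rule for
$Q$. Let $a(0)\le a<a_*$ and $X=e^{-a|v|^2}L^\infty$. By (H2), the temperature of
$M[U]$ satisfies $1/(4\theta)<a<1/(2\theta)$. By Lemma~\ref{kernel},
$\cL_U:X\to\nu X$ is a compact perturbation of an isomorphism, so it is Fredholm
of index zero. By \eqref{gap}, its kernel is
$\operatorname{span}\{1,v,|v|^2\}M[U]$. Its range has codimension five and lies
in $\ker\Pi$, so it equals $\nu X\cap\ker\Pi$.

Thus $\cL_U:X\cap\ker\Pi\to\nu X\cap\ker\Pi$ is an isomorphism between fixed
Banach spaces. It depends smoothly on $U$, and so does its inverse. For velocity
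derivatives, let $S\in\cG\cap\ker\Pi$. Translation invariance gives
\[
(\cL_U^{-1}S)(\cdot-y)=\cL_{U+(0,y,0)}^{-1}\big[S(\cdot-y)\big].
\]
The right side is a smooth $X$-valued function of $(U,y)$. Differentiating at
$y=0$ completes the proof.
\end{proof}

\end{document}
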